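\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Differentiability of core entropy of unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The core entropy of quadratic polynomials is a continuous but very irregular function of the external angle. We prove that it is nevertheless differentiable at every angle where it is positive, provided increments are measured in the constant slope metric of the Julia set, and we compute the derivative. The same holds for unicritical polynomials of any degree. Thus, near each such angle, the graph of the entropy is described to first order by the contour function of a real tree. We deduce the exact modulus of continuity at almost every such angle and, in the quadratic case, we determine all the angles at which the graph is asymptotically self-similar.
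\end{abstract}

\maketitle

\section{Introduction}

Fix a degree $d\ge2$; the case of main interest is $d=2$. Through its parameter ray, a rational angle $\theta$ determines a postcritically finite polynomial $z^d+c_\theta$. The critical orbit of this polynomial spans a finite invariant tree, its \emph{Hubbard tree} \cite{DH}.

\begin{definition}
The \emph{core entropy} $h(\theta)$ is the topological entropy of $z^d+c_\theta$ acting on this tree.
\end{definition}

Answering a question of W. Thurston, Tiozzo \cite{Ti1} proved that for $d=2$ the function $h$ extends continuously to $S^1=\mathbb{R}/\mathbb{Z}$. In other words, $h(\varphi)=h(\theta)+o(1)$ as $\varphi\to\theta$. In this paper we find the next term of this expansion at every angle of positive entropy, rational or not.

Put $\lambda(\theta):=e^{h(\theta)}$ and $\alpha(\theta):=h(\theta)/\log d$, and suppose $h(\theta)>0$. The preimages of $\theta$ under $D(x):=dx \bmod 1$ span the \emph{critical leaf}, and they cut the circle into $d$ arcs, which are used to define itineraries. Let $N_n(x,y)$ be the number of $n^{th}$ pullbacks of the critical leaf which separate $x$ from $y$ (see Section \ref{S:algo} for precise definitions), and set
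\begin{equation}\label{E:ell}
\ell_\theta(x,y):=\lim_{t\uparrow1/\lambda(\theta)}\ (1-\lambda(\theta)t)\sum_{n\ge0}N_n(x,y)\,t^n .
\end{equation}
We shall see that the limit exists and is a continuous pseudometric. The associated metric space $J_\theta$ is a compact real tree, a model of the Julia set on which the dynamics has constant slope $\lambda(\theta)$. It has a critical point $c_0$, and each sequence of symbols is an itinerary of exactly one of its points. Hence every angle $\varphi$ near $\theta$ determines a point $z_\varphi\in J_\theta$, whose itinerary is the kneading sequence of $\varphi$. The point $z_\theta$ is the critical value.

If $\theta$ is purely periodic under $D$, then $\varphi\to\theta$ will always mean that $\varphi$ tends to $\theta$ from the right; the other side is covered by the symmetry $h(-\theta)=h(\theta)$. For all other angles the limit is two-sided. Our main result is the following.

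\begin{theorem}\label{T:main}
Let $\theta\in S^1$ be any angle with $h(\theta)>0$. Then, as $\varphi\to\theta$,
$$\lambda(\varphi)-\lambda(\theta)=2\,\ell_\theta(c_0,z_\varphi)-2\,\ell_\theta(c_0,z_\theta)+o\big(\ell_\theta(z_\theta,z_\varphi)\big).$$
\end{theorem}

Thus $e^h$ is differentiable with respect to the tree metric, and its derivative is that of twice the distance from the critical point. No assumption is made on recurrence, on renormalization, or on the finiteness of the Hubbard tree.

To express the result in terms of the angle, consider the \emph{contour function} $W_\theta(x):=2\,\ell_\theta(\theta/d,x)$ of the tree.

\begin{theorem}\label{T:angle}
Let $\theta\in S^1$ be any angle with $h(\theta)>0$. Then, as $\varphi\to\theta$,
$$\lambda(\varphi)-\lambda(\theta)=W_\theta(\varphi)-W_\theta(\theta)+o\big(|\varphi-\theta|^{\alpha(\theta)}\big).$$
Moreover, there is $\kappa>0$ such that the oscillation of $W_\theta$ on every arc $I$ is at least $\kappa|I|^{\alpha(\theta)}$.
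\end{theorem}

By the second statement, the remainder is negligible at every small scale. The theorem is an analogue for entropy of Tan Lei's similarity between the Mandelbrot set and Julia sets \cite{Ta}, but it is not confined to Misiurewicz points. In the simplest example, $d=2$ and $\theta=1/2$, the tree is an interval of length $1$, and we get $\lambda(\frac12+x)=2-4|x|+o(x)$.

\subsection{Strategy of proof}
We let Thurston's algorithm act on functions of two arbitrary angles. This gives an operator $L_\theta$ with spectral radius $\lambda(\theta)$ and eigenfunction $\ell_\theta$. Using itineraries, we transplant $\ell_\theta$ to a nearby angle $\varphi$ and pair it with a left eigenvector of $L_\varphi$. The result is an exact formula for $\lambda(\varphi)-\lambda(\theta)$ as a weighted sum of the quantities
$$\ell_\theta(u,z_\varphi)-\ell_\theta(u,z_\theta),$$
where $u$ runs over the forward orbit of $z_\varphi$ and the weights decay exponentially. The main geometric step (Proposition \ref{P:key}) shows that, for a long time, this orbit sees the arc $[z_\theta,z_\varphi]$ from the same direction as the critical point does. So all the relevant terms are equal, and the normalization \eqref{E:ell} makes their total weight tend to $2$.

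\subsection{Application to the graph of the entropy}
Let $d=2$. We say $h$ is \emph{asymptotically self-similar} at $\theta$ if there are an integer $p\ge1$ and numbers $a_n>0$ such that the functions
\begin{equation}\label{E:zoom}
x\mapsto a_n\big(h(\theta+2^{-np}x)-h(\theta)\big)
\end{equation}
converge, locally uniformly on $\mathbb{R}$, to a function which is not identically zero.

\begin{theorem}\label{T:similar}
For $d=2$, the core entropy is asymptotically self-similar at $\theta$ if and only if $\theta$ is rational and $h(\theta)>0$.
\end{theorem}

Theorem \ref{T:angle} also gives access to typical angles, in any degree. Let $\log^*x$ be the number of times one must apply the logarithm to $x$ to get a number $\le1$, and let $\Omega_\theta(\delta):=\max_{|x|\le\delta}|h(\theta+x)-h(\theta)|$.

\begin{theorem}\label{T:typical}
For Lebesgue almost every $\theta$ with $h(\theta)>0$,
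$$0<\limsup_{\delta\to0}\frac{\Omega_\theta(\delta)}{\delta^{\alpha(\theta)}\,\big(\log^*(1/\delta)\big)^{1-\alpha(\theta)}}<\infty .$$
\end{theorem}

In particular, at almost every such angle $h$ fails the H\"older condition of exponent exactly $\alpha(\theta)$.

\subsection{Remarks}
Continuity for $d=2$ was proved independently by Dudko and Schleicher \cite{DS}, and in all degrees by Gao and Tiozzo \cite{GT}. The H\"older exponent of $h$ at $\theta$ was conjectured to be $\alpha(\theta)$ by Bruin and Schleicher \cite{BS} and by Tiozzo. After partial results for real angles \cite{Ti2} and for a class of non-recurrent angles \cite{HS}, Kewarth \cite{Ke} recently proved this for unicritical polynomials, and showed that it fails when there are several critical points. The exponent gives the size of $\Omega_\theta(\delta)$ up to a factor $\delta^{o(1)}$, whereas Theorems \ref{T:main} and \ref{T:angle} identify the increment itself. One recovers the exponent from Theorem \ref{T:angle} and Lemma \ref{L:arcs}.

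Jung \cite{Ju} computed the asymptotics of $h$ along certain sequences converging to rational angles, and asked whether the graph is self-similar there; see also \cite{GT}. Along the real axis, the variation of the entropy can be read off the kneading series, as in \cite{Ti2}.

Formula \eqref{E:ell} follows the construction of constant slope models by Milnor and Thurston \cite{MT}, extended to finite trees in \cite{BC}. Counting precritical leaves is the approach of \cite{DS}, and symbolic models of Julia sets go back to Penrose \cite{Pe}. The inequality in Lemma \ref{L:period}, and its use to show that the leading eigenvalue is simple, appear in \cite{Ju} for postcritically finite maps and in \cite{Ke} in general; we give proofs adapted to our setting.

\subsection{The algorithm}\label{S:algo}
Represent $\theta$ by a real number, and nearby angles by nearby real numbers. Divide the circle into the arcs
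$$A_a:=\Big[\frac{\theta+a}{d},\frac{\theta+a+1}{d}\Big),\qquad 0\le a<d .$$
The \emph{$\theta$-symbol} of $x$ is the index of the arc containing it. The \emph{$\theta$-itinerary} of $x$ is the sequence of symbols of $x,Dx,D^2x,\dots$, and the \emph{kneading sequence} of $\theta$ is the $\theta$-itinerary of $\theta$. Since $D$ maps each $A_a$ onto $S^1$, every finite word begins some $\theta$-itinerary. A pair $(x,y)$ is \emph{separated} if $x$ and $y$ have different symbols; let $s_\theta$ be the indicator function of the separated pairs.

Let $X$ be the Banach space of bounded symmetric functions on $S^1\times S^1$ which vanish on the diagonal, with the supremum norm. Define $L_\theta:X\to X$ by
$$L_\theta\psi(x,y):=\begin{cases}\psi(Dx,Dy)&\text{if $(x,y)$ is not separated,}\\ \psi(Dx,\theta)+\psi(\theta,Dy)&\text{if $(x,y)$ is separated,}\end{cases}$$
and put $N_n:=L_\theta^ns_\theta$. The two formulas agree when $Dx=\theta$ or $Dy=\theta$. Hence $L_\theta$ does not depend on which endpoints are included in the arcs, and $x\mapsto-x$ conjugates $L_\theta$ to $L_{-\theta}$.

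If $\theta$ is rational, its orbit $\cO$ is finite, and $L_\theta$ induces a linear map on the restrictions of functions to $\cO\times\cO$. This map is the transpose of Thurston's matrix $M_\theta$ (see \cite{Th}, \cite{Ti1}). The next result is the only one from complex dynamics that we use.

\begin{theorem}[Thurston; Gao \cite{Ga}; Jung \cite{Ju}]\label{T:algo}
For rational $\theta$, the number $e^{h(\theta)}$ is the maximum of $1$ and the spectral radius of $M_\theta$.
\end{theorem}

Throughout, $C$ and $\kappa$ denote positive constants which may depend on $\theta$ and may change from line to line.

\section{Operators on pairs of angles}\label{S:op}

In this section $\lambda=\lambda(\theta)$ denotes the spectral radius of $L=L_\theta$; Proposition \ref{P:cont} will reconcile this with the notation of the introduction. We write $s=s_\theta$ and $\cO_n=\cO_n(\theta):=\{\theta,D\theta,\dots,D^{n-1}\theta\}$. Let $\one\in X$ be the function equal to $1$ off the diagonal. The operator $L$ is positive, so $\|L^n\|=\|L^n\one\|$, and
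\begin{equation}\label{E:one}
L\one\le\one+s .
\end{equation}

The \emph{$0^{th}$ chain} of a pair $(x,y)$ is the sequence $x,y$. The $(n+1)^{st}$ chain is obtained from the $n^{th}$ by applying $D$ to all entries, and inserting $\theta$ between any two consecutive entries which were separated. Pairs of consecutive entries are called \emph{links}. By induction, $L^n\psi(x,y)$ is the sum of $\psi$ over the links of the $n^{th}$ chain. This chain runs from $D^nx$ to $D^ny$, it has at most $2^n$ links, and its inner entries lie in $\cO_n$. We obtain $1\le\lambda\le2$, as well as the following.

\begin{lemma}\label{L:chain}
\begin{enumerate}
\item If $\psi\in X$ vanishes on $\cO_n\times\cO_n$, then $\|L^n\psi\|\le2\|\psi\|$.
\item The number $L^ns(x,y)$ is determined, by a rule independent of $\theta$, by the first $n+1$ symbols of the itineraries of $x$ and $y$ and the first $n$ symbols of the kneading sequence.
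\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:itin}
As $\varphi\to\theta$, both the kneading sequence of $\varphi$ and the $\theta$-itinerary of $\varphi$ converge to the kneading sequence of $\theta$.
\end{lemma}

\begin{proof}
Fix $j\ge0$. If $D^j\theta$ is interior to its arc, the claim for the $j^{th}$ symbol is clear. Otherwise $D^j\theta$ is a left endpoint and $\theta$ is purely periodic, so $\varphi=\theta+\delta$ with $\delta>0$. The point moves to the right by $d^j\delta$ and the endpoint only by $\delta/d$, so for small $\delta$ the symbol is unchanged.
\end{proof}

\subsection{The leading eigenvalue}

\begin{proposition}\label{P:eigen}
Suppose $\lambda>1$. Then $R(t):=\sum_{n\ge0}t^nL^n$ extends meromorphically to the unit disk, with a pole at $1/\lambda$. Let $m$ be its order, and put
$$Q:=\lim_{t\uparrow1/\lambda}(1-\lambda t)^mR(t),\qquad \ell:=Qs .$$
\begin{enumerate}
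\item The function $\ell$ is non-negative, non-zero and continuous, and $L\ell=\lambda\ell$.
\item There is a positive linear functional $\mu$ on $X$, vanishing on $\ker Q$, such that $\mu(\one)=1$, $\mu\circ L=\lambda\mu$, $\mu(s)\ge\lambda-1$, and
\begin{equation}\label{E:tail}
|\mu(\psi)|\le2\lambda^{-n}\|\psi\|\qquad\text{whenever $\psi$ vanishes on $\cO_n\times\cO_n$.}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi_n$ be multiplication by the indicator function of $\cO_n\times\cO_n$. It has finite rank, and $\|L^n-L^n\Pi_n\|\le2$ by Lemma \ref{L:chain}. So the essential spectral radius of $L$ is at most $1$, and $R$ is meromorphic in the unit disk (see \cite{Nu}). It has a pole on the circle $|t|=1/\lambda$, and $\|R(t)\|\le\|R(|t|)\|$ inside this circle by positivity. Hence $1/\lambda$ is a pole.

The operator $Q$ is positive and non-zero, so $Q\one\ne0$, and $LQ=QL=\lambda Q$. Applying $Q$ to \eqref{E:one} gives $\ell\ge(\lambda-1)Q\one$, so $\ell\neq0$. Choose a continuous $\psi_n\in X$ which agrees with $\ell$ on $\cO_n\times\cO_n$ and has $\|\psi_n\|\le\|\ell\|$. Then $\|\ell-\lambda^{-n}L^n\psi_n\|\le4\lambda^{-n}\|\ell\|$. Since its two defining formulas agree at the endpoints of the arcs, $L$ preserves continuity; thus $\ell$ is continuous.

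For (2), choose $(x,y)$ with $Q\one(x,y)>0$ and put $\mu(\psi):=Q\psi(x,y)/Q\one(x,y)$. This functional has norm $1$, and \eqref{E:tail} follows from $\mu(\psi)=\lambda^{-n}\mu(L^n\psi)$.
\end{proof}

\subsection{Continuity}
To identify the spectral radius at irrational angles, we need to know that it varies continuously. The argument also reproves the continuity of $h$.

\begin{proposition}\label{P:cont}
The spectral radius $\lambda(\theta)$ is a continuous function of $\theta$, and equals $e^{h(\theta)}$.
\end{proposition}

\begin{proof}
Fix $n$. By Lemmas \ref{L:chain}(2) and \ref{L:itin}, for $\varphi$ slightly larger than $\theta$ we have $\|L_\varphi^is_\varphi\|=\|L^is\|$ for all $i<n$. By \eqref{E:one},
$$\lambda(\varphi)^n\le\|L_\varphi^n\one\|\le1+\sum_{i<n}\|L^i\| .$$
As $n$ is arbitrary, we get upper semicontinuity from the right, and by symmetry from the left.

For lower semicontinuity we may assume $\lambda>1$. Fix $n$ with $\lambda^n>3$. Choose $0<\epsilon<\|\ell\|/2$ such that $\ell$ takes no value in $(0,2\epsilon)$ on $\cO_n\times\cO_n$, and let $\psi:=\min\{\ell,\,2\max\{\ell-\epsilon,0\}\}$. Then $0\le\ell-\psi\le\epsilon$, and $\ell-\psi$ vanishes on $\cO_n\times\cO_n$. So $L^n\psi\ge\lambda^n\ell-2\epsilon$. Since $\psi$ is continuous, $L_\varphi^n\psi(x,y)$ is jointly continuous in $(\varphi,x,y)$, again because the two defining formulas match. Thus $L_\varphi^n\psi\ge\lambda^n\ell-3\epsilon$ for $\varphi$ near $\theta$. Wherever $\psi>0$ we have $\ell>\epsilon$, so $L_\varphi^n\psi\ge(\lambda^n-3)\psi$ everywhere. Hence $\lambda(\varphi)^n\ge\lambda^n-3$, which suffices.

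Finally, let $\theta$ be rational. The functions vanishing on $\cO\times\cO$ form an invariant subspace, on which the spectral radius is at most $1$, and $L$ acts on the quotient by the transpose of $M_\theta$. So $\lambda(\theta)=e^{h(\theta)}$ by Theorem \ref{T:algo}, and the equality extends by continuity.
\end{proof}

\section{Trees}\label{S:trees}

In this section and the next we fix $\theta$ with $\lambda=\lambda(\theta)>1$, and write $\alpha=\alpha(\theta)$. A connected metric space is a real tree if and only if it satisfies the \emph{four-point condition}
$$\ell(u,v)+\ell(u',v')\le\max\{\ell(u,u')+\ell(v,v'),\ \ell(u,v')+\ell(v,u')\}$$
(see \cite[Chapter 3]{Ev}). We write $[u,v]$ for the arc joining two points of a real tree; it lies in every connected set containing $u$ and $v$. The \emph{projection} of a point to an arc is the nearest point of the arc.

\subsection{The constant slope model}
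Suppose $\psi\in X$ is the pullback of the metric of a finite tree $Y$ by a map $\iota:S^1\to Y$. Then $s+tL\psi$ has the same form for every $t>0$. Indeed, take a star with $d$ legs of length $1/2$, and attach to the end of each leg a copy of $Y$ scaled by $t$, at the point $\iota(\theta)$. Then send $x\in A_a$ to $\iota(Dx)$ in the $a^{th}$ copy. By induction, all partial sums of $R(t)s$ are pseudometrics which satisfy the four-point condition, and hence so is $\ell$.

Let $J$ be the associated metric space, whose metric we still call $\ell$, and let $\pi:S^1\to J$ be the quotient map. As $\pi$ is continuous, $J$ is a compact real tree. Since $\ell(Dx,Dy)\le L\ell(x,y)=\lambda\ell(x,y)$, the map $D$ induces a $\lambda$-Lipschitz map $f:J\to J$. All preimages of $\theta$ project to one point $c_0$. Put $c_i:=f^i(c_0)$, so that $c_1=\pi(\theta)$, and call the sets $J^a:=\pi(\overline{A_a})$ the \emph{pieces} of $J$. The equation $L\ell=\lambda\ell$ says that, for $u\in J^a$ and $v\in J^b$,
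\begin{equation}\label{E:slope}
\lambda\,\ell(u,v)=\begin{cases}\ell(fu,fv)&\text{if }a=b,\\ \ell(fu,c_1)+\ell(c_1,fv)&\text{if }a\ne b.\end{cases}
\end{equation}
So $f$ maps each piece onto $J$ by a similarity of ratio $\lambda$, and $c_0\in[u,v]$ when $a\ne b$. Distinct pieces meet only at $c_0$, and a connected set which avoids $c_0$ lies in one piece. We have $c_1\ne c_0$, for otherwise $f$ would multiply all distances from $c_0$ by $\lambda$, while $J$ is bounded and is not a point. By \eqref{E:slope}, also $c_2\ne c_1$.

We say $u$ has itinerary $(a_j)_{j\ge0}$ if $f^ju\in J^{a_j}$ for all $j$. The first $n$ of these conditions define a non-empty compact set of diameter $\lambda^{-n}\|\ell\|$. Hence each sequence is an itinerary of exactly one point. The point corresponding to the $\theta$-itinerary of $x$ is $\pi(x)$.

\begin{lemma}\label{L:period}
If $c_0$ is periodic under $f$, with period $p$, then $\lambda^p>2$.
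\end{lemma}

\begin{proof}
Let $P$ be the orbit of $c_0$, and let $u,v\in P$ realize the least positive distance $r$ in $P$. By \eqref{E:slope}, $f^p$ maps $[u,v]$ at constant speed $\lambda^p$ onto a path from $u$ to $v$, which is a concatenation of arcs with endpoints in $P$. This path is longer than $[u,v]$, so it contains at least two non-degenerate such arcs, and $\lambda^p\ge2$.

If $\lambda^p=2$, there are exactly two, both of length $r$. So $f^p$ sends the midpoint of $[u,v]$ to a point $w\in P$ at distance $r$ from $u$ and $v$. The three sides of an equilateral triangle in a tree have the same midpoint. Applying the argument to $[u,w]$, we find that the image of this midpoint is at distance $r$ from $w$, a contradiction.
\end{proof}

\begin{proposition}\label{P:simple}
The pole of $R(t)$ at $1/\lambda$ is simple. Thus the limit \eqref{E:ell} exists and equals $\ell$. Moreover, the polynomials $P_k(\zeta):=\big(\frac{\lambda+\zeta}{2\lambda}\big)^k$ satisfy
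\begin{equation}\label{E:approx}
\|P_k(L)s-\ell\|\le Ce^{-\kappa k}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose $m\ge2$. Then $Q\ell=\lim(1-\lambda t)^{m-1}\ell=0$, so $\mu(\ell)=0$. If $\psi\ge0$ vanishes wherever $\ell$ does, then on the finite set $\cO_n\times\cO_n$ it is bounded by a multiple of $\ell$. By \eqref{E:tail} we get $\mu(\psi)\le2\lambda^{-n}\|\psi\|$ for all $n$, so $\mu(\psi)=0$. Therefore
$$\lambda^n=\mu(L^n\one)\le\sup\{L^n\one(x,y)\ :\ \ell(x,y)=0\}.$$
If $\ell(x,y)=0$, then $L^i\ell(x,y)=0$, so all entries of the $i^{th}$ chain of $(x,y)$ project to $f^i(\pi x)$. A link of this chain can be separated only if that point is $c_0$, and then the number of links at most doubles. So $\lambda^n\le2$ if $c_0$ is not periodic, and $\lambda^n\le2^{1+n/p}$ if it has period $p$. For large $n$ this contradicts $\lambda>1$ or Lemma \ref{L:period}.

Hence $m=1$, and $Q$ is the spectral projection at $\lambda$. The rest of the spectrum is a compact subset of $\{|\zeta|\le\lambda\}\setminus\{\lambda\}$, on which $|P_1|<1$. This gives \eqref{E:approx}.
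\end{proof}

\subsection{The critical value}
Let $T:=[c_0,c_1]$. Define the \emph{shadow} and the \emph{height} of $u\in J$ by
$$\Sh(u):=\{v\in J\ :\ u\in[c_0,v]\},\qquad H(u):=\max_{v\in\Sh(u)}\ell(u,v).$$
If $v\in\Sh(u)$, then $H(v)\le H(u)-\ell(u,v)$. In particular, $H$ decreases along $T$ from $c_0$ to $c_1$.

\begin{lemma}\label{L:height}
If $f^jy\in\Sh(y)\setminus\{y\}$, then there is $1\le i\le j$ with $f^iy\in T$ and $H(f^iy)<H(y)$. Consequently $y\notin\Sh(c_1)$, and if $y\in T$ then $f^iy\in(y,c_1]$.
\end{lemma}

\begin{proof}
Suppose $fu\notin T$. Then $u\ne c_0$, so $\Sh(u)$ lies in one piece. The similarity $f$ maps it onto $\{w: fu\in[c_1,w]\}$, which equals $\Sh(fu)$ because $fu\notin T$. So $H(fu)=\lambda H(u)\ge H(u)$. Now $H(f^jy)<H(y)$, so the first $i$ with $H(f^iy)<H(y)$ satisfies $i\le j$ and $f^iy\in T$. The last assertions hold because $H$ decreases along $T$, and $H\le H(c_1)$ on $\Sh(c_1)$.
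\end{proof}

Taking $y=c_1$, we get a form of the classical fact that the critical value is an endpoint of the Hubbard tree:
\begin{equation}\label{E:end}
c_1\notin[c_0,c_i]\qquad\text{whenever }c_i\ne c_1 .
\end{equation}
For $z\in J$, consider the function
$$B_z(u):=\ell(u,z)-\ell(u,c_1).$$
It depends only on the projection of $u$ to $[c_1,z]$, and $|B_z|\le\ell(c_1,z)$. Put also $r_k:=\min_{1\le i\le k}\ell(c_1,c_{i+1})$.

\begin{proposition}\label{P:key}
Let $k\ge1$, $z\in J$ and $\eta:=\ell(c_1,z)$. Then
$$B_z(f^jz)=B_z(c_0)\qquad\text{for }1\le j\le k$$
in each of the following cases:
\begin{enumerate}
\item $c_0$ is not periodic under $f$, and $4\lambda^{2k}\eta<r_k$;
\item $c_0$ is periodic under $f$, and $2\lambda^k\eta<r$, where $r>0$ depends only on $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\eta>0$. It is enough to show that $[c_0,f^jz]$ meets $[c_1,z]$ in at most one point, since then $c_0$ and $f^jz$ have the same projection. Let $e:=\dist(c_1,[c_0,c_{j+1}])$. As $\ell(c_{j+1},f^jz)\le\lambda^j\eta$, the two arcs are disjoint as soon as
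\begin{equation}\label{E:far}
e>(\lambda^j+1)\eta .
\end{equation}

(1) Let $y$ be the projection of $c_1$ to $[c_0,c_{j+1}]$. Then $y\in T$, $\ell(y,c_1)=e$ and $c_{j+1}\in\Sh(y)$. If $f^jy\in\Sh(y)\setminus\{y\}$, then Lemma \ref{L:height} gives $1\le i\le j$ with $f^iy\in(y,c_1]$, so $\ell(c_1,c_{i+1})\le(\lambda^i+1)e$. Otherwise $y\in[c_{j+1},f^jy]$, an arc of length at most $\lambda^je$, so $\ell(c_1,c_{j+1})\le(\lambda^j+1)e$. In both cases $r_k\le2\lambda^ke$, and \eqref{E:far} follows.

(2) Choose $r>0$ smaller than all non-zero distances between the points $c_i$, and smaller than $\dist(c_1,[c_0,c_i])$ for all $c_i\ne c_1$. This is possible by \eqref{E:end}. If $c_{j+1}\ne c_1$, then \eqref{E:far} holds. So let $c_{j+1}=c_1$.

Let $K\ni c_1$ be a subtree, lying within distance $2\eta$ of $c_1$, such that $K\setminus\{c_1\}$ is connected. We claim that $f^j$ is a similarity on $K$. Indeed, suppose $f^i$ is one, with $i<j$. Then $f^i(K\setminus\{c_1\})$ is connected, avoids $c_{i+1}$, and lies within distance $r$ of it. So it avoids $c_0$, and $f^i(K)$ lies in one piece. The claim follows by induction.

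Suppose first that $z\in\Sh(c_1)$, and take $K=[c_1,z]$. If $[c_0,f^jz]$ met $K$ in more than one point, then $K$ and $f^j(K)=[c_1,f^jz]$ would share an initial segment. A point $u\in(c_1,z]$ close to $c_1$ would then satisfy $f^ju\in\Sh(u)\setminus\{u\}$. As $u\in\Sh(c_1)$, this contradicts Lemma \ref{L:height}.

Suppose now that $z\notin\Sh(c_1)$. Its projection $y$ to $T$ satisfies $0<\ell(y,c_1)\le\eta$. Let $y'\in T$ be at distance $2\eta$ from $c_1$, and take $K=[c_1,y']\cup[y,z]$. The tree $\bigcup_i[c_0,c_i]$ is forward invariant, and within distance $r$ of $c_1$ it coincides with $T$. So $f^j[c_1,y']$ is a subarc of $T$, with $f^jy$ in its interior, and the projection of $f^jz$ to $T$ is $f^jy$. Thus $[c_0,f^jz]$ and $[c_1,z]$ project to $[c_0,f^jy]$ and $[y,c_1]$. These are disjoint, because $\ell(c_1,f^jy)=\lambda^j\ell(c_1,y)>\ell(c_1,y)$.
\end{proof}

\section{Perimeters}\label{S:per}

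We now compare the metric of the tree with that of the circle. A \emph{cut} is a function $\chi_A(x,y):=|1_A(x)-1_A(y)|$, where $A=[a,b)$ is an arc. Passing to the complement, we may assume $\theta\notin A$. Then the sets $A_a\cap D^{-1}A$ are arcs of the same type, and
$$L\chi_A=\sum_a\chi_{A_a\cap D^{-1}A},\qquad s=\frac12\sum_a\chi_{A_a}.$$
Hence every $L^ns$ is a positive combination of cuts (this holds for any angle), and $\ell$ is a limit of such combinations. Any linear inequality valid for all cuts is therefore valid for $\ell$. For instance, if $x_1,x_2,x_3,x_4$ are in cyclic order, then
\begin{equation}\label{E:planar}
\ell(x_1,x_3)+\ell(x_2,x_4)\ge\ell(x_1,x_2)+\ell(x_3,x_4).
\end{equation}

The \emph{perimeter} $\per(S)$ of a finite non-empty set $S\subset S^1$ is the sum, over $x\in S$, of the $\ell$-distance from $x$ to the next point of $S$ in cyclic order. For a cut in place of $\ell$, this sum is $2$ if the cut splits $S$, and $0$ otherwise. It follows that, for $\emptyset\ne S'\subset S$,
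\begin{equation}\label{E:sub}
0\le\per(S\cup\{x\})-\per(S)\le\per(S'\cup\{x\})-\per(S').
\end{equation}
In particular, adding $x$ to $S$ increases the perimeter by at most $2\ell(x,y)$, for any $y\in S$.

Write $\theta=.\theta_1\theta_2\dots$ in base $d$, using the terminating expansion if there are two. For a word $w$ of length $n\ge1$, let $I_w$ be the corresponding closed $d$-adic interval, and put
$$S_w:=\{0\}\cup\{D^j\theta\ :\ 0\le j<n,\ \ \theta_1\dots\theta_j\text{ is a suffix of }w\}.$$
Note that $S_w\supset\{0,\theta\}$. We write $W=W_\theta=2\ell(c_0,\pi(\cdot))$.

\begin{lemma}\label{L:arcs}
Let $n\ge1$ and $x<y\le x+d^{-n}$. Let $x=x_0<x_1<\dots<x_m=y$, where the inner points are all the points of $(x,y)$ mapped to $\theta$ by some $D^i$ with $1\le i\le n$. Then
\begin{equation}\label{E:unfold}
\lambda^n\ell(x,y)=\sum_{i=1}^m\ell(D^nx_{i-1},D^nx_i).
\end{equation}
Moreover:
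\begin{enumerate}
\item $\lambda^n\ell(x,y)\le\per(\cO_n)+2\|\ell\|\le Cn$;
\item if $w$ has length $n$ and $I_w=[x,y]$, then $\lambda^n\ell(x,y)=\per(S_w)$, and
$$\per(S_w)\le\lambda^n\osc_{I_w}W\le2\per(S_w)+4\|\ell\|;$$
\item $\osc_IW\ge\kappa|I|^\alpha$ for every arc $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc of length at most $1/d$ has at most one preimage of $\theta$ in its interior. If there is none, its endpoints project to a common piece; if there is one, they project to different pieces. So \eqref{E:unfold} follows by applying \eqref{E:slope} $n$ times. The points $D^nx_i$ with $0<i<m$ are distinct elements of $\cO_n$ in cyclic order, which gives (1).

If $[x,y]\subset I_w$, these points lie in $S_w$, and this gives the upper bound in (2). If $[x,y]=I_w$, they are exactly the non-zero elements of $S_w$, and $D^nx=D^ny=0$; this gives the equality. Next, $\pi([x,y])$ contains $[\pi x,\pi y]$, hence it contains the projection $v$ of $c_0$ to that arc. So
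$$\ell(x,y)=\ell(c_0,\pi x)+\ell(c_0,\pi y)-2\ell(c_0,v)\le\osc_{[x,y]}W,$$
which is the lower bound.

Finally, $\per(S_w)\ge2\ell(0,\theta)>0$, because $\pi(0)$ is fixed by $f$ and $c_1$ is not. Every arc contains some $I_w$ of comparable length, and $\lambda=d^\alpha$, so (3) follows.
\end{proof}

\begin{lemma}\label{L:card}
If $\alpha<1$, then $\per(S)\le C(\#S)^{1-\alpha}$ for every finite non-empty $S$.
\end{lemma}

\begin{proof}
Let $d^n\le\#S<d^{n+1}$. Choose $S_0\subset\dots\subset S_n\subset S$, where $S_i$ contains one representative of each itinerary of length $i$ which occurs in $S$. Then $\#S_i\le d^i$, and each point of $S$ is within distance $\lambda^{-i}\|\ell\|$ of $S_i$. Adding the points one at a time, we get
$$\per(S)\le2\|\ell\|\sum_{i=0}^nd^{i+1}\lambda^{-i}\le C(d/\lambda)^n=Cd^{n(1-\alpha)}. \qedhere$$
\end{proof}

The last lemma of this section is a dynamical counterpart of the theorem of Dudko and Schleicher \cite{DS} on the local maxima of $h$.

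\begin{lemma}\label{L:peaks}
Let $d=2$. For every dyadic interval $I=I_w$ and every $x\in I$,
$$W(x)\le\max_{\partial I}W-\kappa\,\dist(x,\partial I)^\alpha .$$
Moreover, $\alpha<1$ unless $\theta=1/2$.
\end{lemma}

\begin{proof}
Take $\theta\in(0,1)$, so that $\theta,\frac12\in A_0$ and $0\in A_1$. We first show that $\gamma:=\ell(0,\theta)-\ell(\frac12,\theta)$ is positive. The points $\beta:=\pi(0)$ and $\beta':=\pi(\frac12)$ are at the same distance from $c_0$, and $c_0\in[\beta,c_1]$. So $\gamma\ge0$, with equality only if $c_0\in[\beta',c_1]$. Applying $f$ on $J^0$, equality would give $c_1\in[\beta,c_2]\subset[c_0,\beta]\cup[c_0,c_2]$. But $c_1\notin[c_0,\beta]$, and $c_1\notin[c_0,c_2]$ by \eqref{E:end}.

Let $I=[a,a']$ have length $2^{-n}$ and midpoint $b$. By \eqref{E:unfold}, the numbers $\lambda^n\ell(a,b)$ and $\lambda^n\ell(b,a')$ add up to $\per(S_w\cup\{\frac12\})$, and each is at least $\ell(0,\frac12)$. By \eqref{E:sub} with $S'=\{0,\theta\}$, their sum is at most $\per(S_w)+\ell(0,\frac12)-\gamma$. Hence
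$$\max\{\ell(a,b),\ell(b,a')\}\le\ell(a,a')-\gamma\lambda^{-n}.$$
The four-point condition for $c_0,\pi b,\pi a,\pi a'$ now gives $W(b)\le\max_{\partial I}W-2\gamma\lambda^{-n}$.

By induction and continuity, $W$ attains its maximum over each dyadic interval at an endpoint, and $W\le\max_{\partial I}W-2\gamma\lambda^{-k}$ at every multiple of $2^{-k}$ interior to $I$. A point of $I$ at distance more than $2^{-k}$ from $\partial I$ lies between two consecutive such multiples. This proves the inequality.

If $\lambda=2$, then $2\ell(\beta,c_0)=\ell(\beta,c_1)=\ell(\beta,c_0)+\ell(c_0,c_1)$. So $W(\theta)=W(0)=W(\frac12)$, and the inequality forces $\theta=1/2$.
\end{proof}

\section{Application to core entropy}\label{S:core}

\subsection{Differentiability of core entropy}
Fix $\theta$ with $\lambda=\lambda(\theta)>1$, and keep the notation of Sections \ref{S:trees} and \ref{S:per}. For $\varphi$ near $\theta$, let $\pi_\varphi(x)\in J$ be the point whose itinerary is the $\varphi$-itinerary of $x$. Then $f\circ\pi_\varphi=\pi_\varphi\circ D$ and $z_\varphi=\pi_\varphi(\varphi)$. We abbreviate
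$$z:=z_\varphi,\qquad\eta:=\ell(c_1,z),\qquad\Delta:=\lambda(\varphi)-\lambda .$$

\begin{definition}
The angle $\varphi$ is \emph{$k$-close} to $\theta$ if their kneading sequences have the same first $k$ symbols, and $B_z(f^jz)=B_z(c_0)$ for $1\le j\le k$.
\end{definition}

\begin{proposition}\label{P:variation}
There are $k_0$ and a neighborhood $U$ of $\theta$ such that, if $k\ge k_0$ and $\varphi\in U$ is $k$-close to $\theta$, then
$$|\Delta-2B_z(c_0)|\le Ce^{-\kappa k}\eta .$$
\end{proposition}

\begin{proof}
By continuity, we may assume $\lambda(\varphi)\ge\lambda_0:=(1+\lambda)/2$. Let $\mu$ be the functional given by Proposition \ref{P:eigen} for the angle $\varphi$, and let $\sigma:=\mu(s_\varphi)\in[\lambda_0-1,1]$. Define $\ell'\in X$ by $\ell'(x,y):=\ell(\pi_\varphi x,\pi_\varphi y)$. By \eqref{E:slope},
$$(L_\varphi\ell'-\lambda\ell')(x,y)=s_\varphi(x,y)\,\big(B_z(\pi_\varphi Dx)+B_z(\pi_\varphi Dy)\big).$$
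Since $\varphi$ is $k$-close, this function agrees with $2B_z(c_0)s_\varphi$ on $\cO_k(\varphi)\times\cO_k(\varphi)$. Elsewhere the two differ by at most $4\eta$. Applying $\mu$ and using \eqref{E:tail}, we get
\begin{equation}\label{E:first}
\Delta\cdot\mu(\ell')=2B_z(c_0)\,\sigma+O(\lambda_0^{-k}\eta).
\end{equation}

It remains to compare $\mu(\ell')$ with $\sigma$. Let $i\le k$. Given $x,y$, choose $x',y'$ whose $\theta$-itineraries begin with the same $i+1$ symbols as the $\varphi$-itineraries of $x,y$. By Lemma \ref{L:chain}(2) and \eqref{E:approx},
$$P_i(L_\varphi)s_\varphi(x,y)=P_i(L)s(x',y')=\ell(x',y')+O(e^{-\kappa i}),$$
and $|\ell(x',y')-\ell'(x,y)|\le2\lambda^{-i}\|\ell\|$. These bounds are uniform in $x,y$, so
\begin{equation}\label{E:second}
\mu(\ell')=\Big(1+\frac{\Delta}{2\lambda}\Big)^i\sigma+O(e^{-\kappa i})\qquad\text{for all }i\le k .
\end{equation}
Choose $k_0$ so that the error for $i=k_0$ is less than $(\lambda_0-1)/4$. Then choose $U$ so that $(1+\Delta/2\lambda)^{k_0}\ge1/2$ on $U$. We get $\mu(\ell')\ge(\lambda_0-1)/4$, and \eqref{E:first} yields $|\Delta|\le C\eta$.

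Moreover $\eta\le\lambda^{-k}\|\ell\|$, as the two kneading sequences share $k$ symbols. So $(1+\Delta/2\lambda)^k=1+O(k\lambda^{-k})$, and \eqref{E:second} with $i=k$ gives $\sigma/\mu(\ell')=1+O(e^{-\kappa k})$. Dividing \eqref{E:first} by $\mu(\ell')$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:itin}, the kneading sequence of $\varphi$ converges to that of $\theta$, so $\eta\to0$. If $c_0$ is not periodic, then $r_k>0$ for all $k$, since $c_0$ is the only preimage of $c_1$. Thus, for each fixed $k$, Proposition \ref{P:key} shows that $\varphi$ is eventually $k$-close to $\theta$. By Proposition \ref{P:variation}, $\Delta=2B_z(c_0)+o(\eta)$, which is the claim.
\end{proof}

\subsection{The expansion in terms of the angle}
To pass to the angle, we have to replace $z_\varphi$ by $\pi(\varphi)$. We also have to allow for the fact that $\eta/|\varphi-\theta|^\alpha$ need not be bounded. The point is that this ratio can be large only when $\varphi$ is $k$-close to $\theta$ for a proportionally large $k$.

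\begin{proof}[Proof of Theorem \ref{T:angle}]
The second statement is Lemma \ref{L:arcs}(3). For the first, let $I$ be the closed arc between $\theta$ and $\varphi$, with $d^{-n-1}<|I|\le d^{-n}$. Put $\omega:=\diam\pi(I)>0$ and $\rho:=\lambda^n\omega$. By Lemma \ref{L:arcs}(1),
\begin{equation}\label{E:rho}
\rho\le\per(\cO_n)+2\|\ell\| .
\end{equation}

Let $e_j:=\ell(\pi D^j\varphi,\pi_\varphi D^j\varphi)$. If the $\theta$-symbol and the $\varphi$-symbol of $D^j\varphi$ agree, then $\lambda e_j=e_{j+1}$. If they differ, then $D^{j+1}\varphi\in I$, and \eqref{E:slope} gives $\lambda e_j\le e_{j+1}+2\omega$. As the $e_j$ are bounded, we get
$$\ell(\pi\varphi,z)=e_0\le\frac{2\lambda^{-k}}{\lambda-1}\,\omega$$
whenever the two symbols agree for all $j<k$. Taking $k=0$ shows that $\eta\le C_0\omega$, where $C_0:=1+2/(\lambda-1)$.

Call $k$ \emph{admissible} if $\varphi$ is $k$-close to $\theta$ and these symbols agree for all $j<k$. For admissible $k\ge k_0$, Proposition \ref{P:variation} gives
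$$|\Delta-W(\varphi)+W(\theta)|\le Ce^{-\kappa k}\eta+2e_0\le C\rho\,e^{-\kappa k}\,|I|^\alpha .$$
So it suffices to find admissible $k=k(\varphi)\to\infty$ with $\rho\le Ck$.

If $c_0$ is periodic under $f$, then $\pi(\cO_n)$ lies in a fixed finite set. So $\per(\cO_n)$ is bounded by \eqref{E:sub}, and $\rho$ is bounded. Each fixed $k$ is eventually admissible, by Lemma \ref{L:itin} and Proposition \ref{P:key}, and we are done.

If $c_0$ is not periodic, let $k$ be the largest integer with $4C_0\lambda^{2k}\omega<r_k$. It tends to infinity as $\varphi\to\theta$. For $1\le j\le k$ the arc $D^jI$ is disjoint from $I$, since otherwise $r_k\le(1+\lambda^j)\omega$. So, for $0\le j<k$, the arc $D^jI$ avoids $D^{-1}I$; hence the $\theta$-symbol and the $\varphi$-symbol are constant and equal on it. Together with Proposition \ref{P:key}(1), this shows that $k$ is admissible.

By maximality of $k$, there is $1\le i\le k+1$ with $\ell(c_1,c_{i+1})\le C\lambda^{2k}\omega$. Therefore $\ell(c_j,c_{j+i})\le C\rho\lambda^{j+2k-n}$ for all $j\ge1$. Adding the points of $\cO_n$ in the order of the orbit, we find
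$$\per(\cO_n)\le2i\|\ell\|+2\sum_{j=1}^n\min\big\{\|\ell\|,\ C\rho\lambda^{j+2k-n}\big\}\le C\big(k+\log(2+\rho)\big).$$
With \eqref{E:rho}, this gives $\rho\le Ck$.
\end{proof}

\subsection{Self-similarity}
In this subsection $d=2$. It is known that $h$ is not H\"older continuous at its zeros (see \cite{Ti1}). We shall use the following form of this fact.

\begin{lemma}\label{L:zero}
If $\varphi=a/2^n$ with $a$ odd and $n\ge1$, then $h(\varphi)\ge(\log2)/n$. Hence, if $h(\theta)=0$, then $\Omega_\theta(\delta)\ge\kappa/\log(1/\delta)$ for all small $\delta$.
\end{lemma}

\begin{proof}
For the angle $\varphi$, the first chain of $(0,\frac12)$ is $0,\varphi,0$. So its $n^{th}$ chain begins and ends at $0$ and passes through $\frac12$. Thus $L_\varphi^n\psi(0,\frac12)\ge2\psi(0,\frac12)$ for every pseudometric $\psi$. All $L_\varphi^js_\varphi$ are pseudometrics, so $L_\varphi^{nk}s_\varphi(0,\frac12)\ge2^k$.
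\end{proof}

\begin{proof}[Proof of Theorem \ref{T:similar}]
\emph{Sufficiency.} Let $\theta$ have period $p$ and pre-period $q$, with $h(\theta)>0$. Put $g(x):=(W(\theta+x)-W(\theta))/2$. We claim that $g(2^px)=\lambda^pg(x)$ for all small $x>0$. By Theorem \ref{T:angle}, applied to $\theta$ and to $-\theta$, the functions \eqref{E:zoom} with $a_n=\lambda^{np}$ then converge to a non-constant limit.

Choose $0<\epsilon<2^{-p-q}$ such that no point of $(\theta,\theta+\epsilon)$ is mapped to $\theta$ within $p+q$ steps. By \eqref{E:unfold} with $n=q$ and $n=p+q$,
\begin{equation}\label{E:scale}
\ell(\theta+2^px,\theta+2^py)=\lambda^p\ell(\theta+x,\theta+y)\qquad\text{for }0\le x,y\le2^{-p}\epsilon .
\end{equation}
So the claim holds if $g(x)=\ell(\theta,\theta+x)$ for small $x>0$. This is the case if $\pi(\theta+y)=c_1$ for some $y\in(0,\epsilon]$: apply \eqref{E:planar} to $\theta$, $\theta+x$, $\theta+y$ and a preimage of $\theta$ outside $[\theta,\theta+y]$.

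If there is no such $y$, then $\pi((\theta,\theta+\epsilon])$ lies in one component of $J\setminus\{c_1\}$. If this component does not contain $c_0$, again $g(x)=\ell(\theta,\theta+x)$. If it does, then for each $y\in(0,\epsilon]$ the arcs from $c_1$ to $c_0$ and to $\pi(\theta+y)$ share an initial segment. So $g(x)=\ell(\theta+y,\theta+x)-\ell(\theta+y,\theta)$ for all small $x>0$. Using this for $y=\epsilon$ and $y=2^{-p}\epsilon$, the claim follows from \eqref{E:scale}.

\medskip
\emph{Necessity.} Suppose the functions \eqref{E:zoom} converge to $G\not\equiv0$. Then $G$ is continuous and $G(0)=0$.

(1) Comparing consecutive terms at a point where $G\ne0$, we see that $a_n/a_{n+1}$ tends to a limit $\tau$, and that $G(2^{-p}x)=\tau G(x)$ for all $x$. This forces $0<\tau<1$. So $a_n$ grows exponentially, and $\Omega_\theta(\delta)\le C\delta^\kappa$. By Lemma \ref{L:zero}, $h(\theta)>0$.

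Assume from now on that $\theta$ is irrational; then $\alpha<1$ by Lemma \ref{L:peaks}. Replacing $\theta$ by $-\theta$ if necessary, we may assume that $G\not\equiv0$ on $(0,\infty)$. Then $G$ is not constant on $[2^{-p},1]$.

(2) Put $V_n(x):=\lambda^{np}(W(\theta+2^{-np}x)-W(\theta))$ and $b_n:=\lambda^{np+1}/a_n$. By Theorem \ref{T:angle}, $V_n=b_n(G+o(1))+o(1)$ locally uniformly, and the oscillation of $V_n$ on $[0,1]$ is bounded below. So $\liminf b_n>0$, and $V_n/b_n\to G$ locally uniformly.

(3) We show that $b_n$ is bounded along a subsequence. Let $K_n:=\theta+2^{-np}[2^{-p},1]$. Let $m_n$ be the number of pairs $(i,x)$ with $1\le i\le np$, $x$ interior to $K_n$, and $D^ix=\theta$. For given $i$, such an $x$ lies in $(\theta,\theta+2^{-i})$, which contains at most one solution of $D^ix=\theta$. The $K_n$ have disjoint interiors, so $m_1+\dots+m_N\le Np$, and $m_n\le2p$ infinitely often. For these $n$, formula \eqref{E:unfold} bounds the oscillation of $V_n$ on $[2^{-p},1]$ by $2(2p+1)\|\ell\|$. Since $G$ is not constant there, the corresponding $b_n$ are bounded.

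(4) Pass to a further subsequence along which $D^{np}\theta$ converges to some $\xi$. Lemma \ref{L:peaks} passes to the limit: if $m\ge0$ and $K$ is an interval between consecutive points of $2^{-m}\mathbb{Z}-\xi$, then
\begin{equation}\label{E:limitpeaks}
G(x)\le\max_{\partial K}G-\kappa\,\dist(x,\partial K)^\alpha\qquad\text{for }x\in K .
\end{equation}
As $\alpha<1$, the function $G$ has infinite variation on every interval, so it is monotone on none. Hence there is an interval $[u,v]$ on which its maximum exceeds both $G(u)$ and $G(v)$. By \eqref{E:limitpeaks} with $m$ large, this maximum is attained at finitely many points. Shrinking the interval, we may assume it is attained at a single point $x^*\in(u,v)$.

(5) Return to the full sequence, and let $x_n$ be a point where $V_n$ attains its maximum over $[u,v]$. By (2), $x_n\to x^*$. Fix $m\ge0$ with $2^{-m}<\dist(x^*,\{u,v\})$. By Lemma \ref{L:peaks}, for large $n$ the point $\theta+2^{-np}x_n$ cannot be interior to a dyadic interval of length $2^{-np-m}$. So $D^{np+m}\theta\equiv-2^mx_n \bmod 1$, and this sequence converges. A convergent orbit of the expanding map $D^p$ is eventually constant. Thus $\theta$ is rational, a contradiction.
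\end{proof}

\subsection{Typical angles}

\begin{proof}[Proof of Theorem \ref{T:typical}]
We may assume $\theta$ is irrational. Then $\alpha<1$: this follows from Lemma \ref{L:peaks} if $d=2$, and from $\lambda\le2$ if $d\ge3$. Note that $\log^*(d^n)=\log^*n+O(1)$. By Theorem \ref{T:angle} and Lemma \ref{L:arcs}(2), it suffices to prove the following for almost every $\theta$ with $h(\theta)>0$:
\begin{enumerate}
\item $\per(S_w)\le C(\log^*n)^{1-\alpha}$ for all words $w$ of length $n\ge2$;
\item $\per(S_w)\ge\kappa(\log^*n)^{1-\alpha}$ for $w=\theta_1\dots\theta_n$ and infinitely many $n$.
\end{enumerate}

(1) For $i<j$, the probability that $\theta_1\dots\theta_i$ is a suffix of $\theta_1\dots\theta_j$ is $d^{-i}$. By the Borel--Cantelli lemma, almost surely this can happen for large $j$ only if $i<3\log_dj$. It does happen for any two indices $i<j$ in the definition of $S_w$. So $\#S_w\le C\log^*n$, and Lemma \ref{L:card} applies.

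(2) The probability that some word of length $2j$ is missing from $d^{3j}$ given disjoint blocks of $2j$ digits is at most $d^{2j}\exp(-d^j)$. So almost surely, for all large $j$, every word of length $2j$ occurs in $\theta_{j+1}\dots\theta_{d^{4j}}$.

Let $r$ be large and $m:=d^r$. List the words of length $r$ as $u_1,\dots,u_m$, and put $u_{m+1}:=u_1$ and $j_1:=2r$. Given $j_i$, with $i\le m+1$, find an occurrence of the word $\theta_1\dots\theta_{j_i}u_i0^r$ between the positions $j_i+1$ and $d^{4j_i}$. Let $j_{i+1}$ be the position at which its initial part $\theta_1\dots\theta_{j_i}$ ends. Finally, put $n:=j_{m+2}$ and $w:=\theta_1\dots\theta_n$. Then $\log^*n\le Cm$.

Each word $\theta_1\dots\theta_{j_i}$ is a proper suffix of the next. So $S_w$ contains the points $D^{j_{i+1}}\theta=.u_i0^r\dots$ for $1\le i\le m$. Thus every point of $Z:=d^{-r}\mathbb{Z}/\mathbb{Z}$ is within $d^{-2r}$ of $S_w$ on the circle. By Lemma \ref{L:arcs} and \eqref{E:sub},
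$$2\ell(0,\theta)\,m\lambda^{-r}\le\per(Z)\le\per(S_w\cup Z)\le\per(S_w)+Cmr\lambda^{-2r}.$$
For large $r$ we conclude that $\per(S_w)\ge\kappa m\lambda^{-r}=\kappa m^{1-\alpha}$, which gives (2).
\end{proof}

\begin{thebibliography}{Ti2}

\bibitem[BC]{BC} M. Baillif, A. de Carvalho, \emph{Piecewise linear model for tree maps}, Internat. J. Bifur. Chaos 11 (2001).

\bibitem[BS]{BS} H. Bruin, D. Schleicher, \emph{Hausdorff dimension of biaccessible angles for quadratic polynomials}, arXiv:1205.2544.

\bibitem[DH]{DH} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85.

\bibitem[DS]{DS} D. Dudko, D. Schleicher, \emph{Core entropy of quadratic polynomials}, with an appendix by W. Jung, Arnold Math. J. 6 (2020), 333--385.

\bibitem[Ev]{Ev} S. N. Evans, \emph{Probability and real trees}, Lecture Notes in Math. 1920, Springer, 2008.

\bibitem[Ga]{Ga} Y. Gao, \emph{On Thurston's core entropy algorithm}, Trans. Amer. Math. Soc. 373 (2020), 747--776.

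\bibitem[GT]{GT} Y. Gao, G. Tiozzo, \emph{The core entropy for polynomials of higher degree}, J. Eur. Math. Soc. 24 (2022), 2555--2603.

\bibitem[HS]{HS} M. Ha{\ss}ler, D. Schleicher, \emph{H\"older continuity of core entropy for non-recurrent quadratic polynomials}, arXiv:2403.18109.

\bibitem[Ju]{Ju} W. Jung, \emph{Core entropy and biaccessibility of quadratic polynomials}, arXiv:1401.4792.

\bibitem[Ke]{Ke} J. Kewarth, \emph{The local H\"older exponent of core entropy}, arXiv:2611.36712.

\bibitem[MT]{MT} J. Milnor, W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem[Nu]{Nu} R. D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. 37 (1970), 473--478.

\bibitem[Pe]{Pe} C. Penrose, \emph{On quotients of the shift associated with dendrite Julia sets of quadratic polynomials}, PhD thesis, University of Warwick, 1990.

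\bibitem[Ta]{Ta} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. 134 (1990), 587--617.

\bibitem[Th]{Th} W. Thurston, H. Baik, Y. Gao, J. Hubbard, Tan Lei, K. Lindsey, D. Thurston, \emph{Degree-$d$-invariant laminations}, arXiv:1906.05324.

\bibitem[Ti1]{Ti1} G. Tiozzo, \emph{Continuity of core entropy of quadratic polynomials}, Invent. Math. 203 (2016), 891--921.

\bibitem[Ti2]{Ti2} G. Tiozzo, \emph{The local H\"older exponent for the entropy of real unimodal maps}, arXiv:1707.01575.

\end{thebibliography}

\end{document}
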